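\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform estimates by a two-point maximum principle]{Predator-prey systems with many competitors:\\ uniform estimates by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berestycki and Zilio that the steady states of a model with one prey and $N$ competing groups of predators obey H\"older bounds depending neither on $N$ nor on the competition rate. The proof applies the maximum principle to the $\ell^1$ distance between the values of the solution at two points. It uses no blow-up, Liouville theorem or monotonicity formula, and it also gives the uniform Lipschitz bound that those authors left open.
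\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-negative solutions $(w_1,\dots,w_N,u)$ of
\begin{equation}\label{eqn model}
\begin{cases}
-d_i\Delta w_i=\left(-\omega_i+k_iu-\beta\sum_{j\neq i}a_{ij}w_j\right)w_i&\text{in $\Omega$}\\
-D\Delta u=\left(\lambda-\mu u-\sum_{i=1}^Nk_iw_i\right)u&\text{in $\Omega$}\\
\partial_\nu w_i=\partial_\nu u=0&\text{on $\partial\Omega$},
\end{cases}
\end{equation}
where $u$ is the density of a prey and the $w_i$ are the densities of competing groups of predators. Throughout, $\Omega\subset\R^n$ is a bounded smooth domain with outer unit normal $\nu$, and solutions are classical, that is, of class $C^2(\Omega)\cap C^1(\overline\Omega)$. The aim is to bound them uniformly in $\beta\ge0$ and $N\geq 1$. To this end we fix $\delta\in(0,1)$ and suppose that
\begin{equation}\label{eqn ass}
\delta\le\lambda,\,\mu,\,d_i,\,\omega_i,\,k_i\le\frac1\delta,\qquad D\ge\delta,\qquad a_{ij}=a_{ji}\ge0.
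\end{equation}

Our first statement is the main theorem of Berestycki and Zilio \cite[Theorem 1.1]{BZ}, strengthened by the Lipschitz bound \eqref{eqn lip}.

\begin{theorem}\label{thm main}
Assume \eqref{eqn ass}. There are constants $C$ and $L$ depending only on $(\delta,\Omega)$ and, for each $\alpha\in(0,1)$, a constant $C_\alpha$ depending only on $(\alpha,\delta,\Omega)$, with the following property. For all $\beta\ge0$ and $N\ge1$, every non-negative solution of \eqref{eqn model} satisfies
\begin{equation}\label{eqn bounds}
0\le u\le\frac\lambda\mu,\qquad 0\le\sum_{i=1}^Nw_i\le C,\qquad \|u\|_{C^{2,\alpha}(\overline\Omega)}\le C_\alpha
\end{equation}
and
\begin{equation}\label{eqn holder}
\max_{1\le i\le N}\|w_i\|_{C^{0,\alpha}(\overline\Omega)}
+\max_{\delta\le\pi_i\le1/\delta}\Big\|\sum_{i=1}^N\pi_iw_i\Big\|_{C^{0,\alpha}(\overline\Omega)}
\le C_\alpha\Big\|\sum_{i=1}^Nw_i\Big\|_{L^\infty(\Omega)}.
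\end{equation}
Moreover,
\begin{equation}\label{eqn lip}
\sum_{i=1}^N|w_i(x)-w_i(y)|\le L\,\Big\|\sum_{i=1}^Nw_i\Big\|_{L^\infty(\Omega)}|x-y|\qquad\text{for all $x,y\in\overline\Omega$}.
\end{equation}
\end{theorem}

We deduce it from an estimate for competing densities with arbitrary bounded sources, in which the constant does not depend on the competition coefficients.

\begin{theorem}\label{thm lip}
There is a constant $K=K(\Omega)$ with the following property. Let $N\ge1$, let $b_{ij}=b_{ji}\ge0$ be constants, and let $f_1,\dots,f_N$ be bounded functions on $\Omega$. Let $v_1,\dots,v_N\ge0$ solve
\begin{equation}\label{eqn general}
\begin{cases}
-\Delta v_i=f_i-v_i\sum_{j\ne i}b_{ij}v_j&\text{in $\Omega$}\\
\partial_\nu v_i=0&\text{on $\partial\Omega$},
\end{cases}
\end{equation}
and set $M:=\sup_\Omega\sum_iv_i+\sup_\Omega\sum_i|f_i|$. Then
\[
\sum_{i=1}^N|v_i(x)-v_i(y)|\le KM|x-y|\qquad\text{for all $x,y\in\overline\Omega$}.
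\]
\end{theorem}

\begin{remark}
Assumption \eqref{eqn ass} is weaker than that of \cite{BZ}, which also requires $\delta\le a_{ij}\le1/\delta$ and $\lambda k_i-\mu\omega_i>\delta$. The coefficient $D$ is missing from the bounds displayed in \cite[(1.2)]{BZ}, but the theorem there names it among the parameters subject to them, and its proof treats it so. We keep only the bound $D\ge\delta$, and use it only for the $C^{2,\alpha}$ estimate of $u$. All the other conclusions hold for every $D>0$.
\end{remark}

\begin{remark}
Whether a Lipschitz bound holds uniformly in both $\beta$ and $N$ is asked in \cite[Remark 1.4]{BZ}, and \eqref{eqn lip} shows that it does. The bound passes at once to the limits as $\beta\to+\infty$. We do not revisit the further study of these limits in \cite{BZ}, which starts from \eqref{eqn bounds} and \eqref{eqn holder}. Nor do we address the question about non-symmetric $a_{ij}$ raised in the same remark.
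\end{remark}

For a fixed number of components, H\"older bounds uniform in $\beta$ go back to Conti, Terracini and Verzini \cite{CTV}; see also \cite{CKL}. Lipschitz bounds were obtained through blow-up and monotonicity formulas by Soave and Zilio \cite{SZ} and, without symmetry of the coefficients, by Zhang \cite{Zh}. The only earlier proof we know of estimates for \eqref{eqn model} that are uniform in $N$ is that of \cite{BZ}. It is a blow-up analysis with two branches, according to whether a single component or the sum carries the H\"older seminorm. Each branch splits again according to the rescaled competition rate, and the cases are excluded by Liouville theorems.

The work closest in method to ours is that of Wang and Zhang \cite{WZ}. They proved Lipschitz bounds uniform in $\beta$ for the symmetric Dirichlet problem by differentiating the system and combining Kato's inequality with the maximum principle. The cancellation in Lemma \ref{lem sign} below is the one behind their use of Kato's inequality, and we claim no novelty for it. We use it together with the doubling of variables of Ishii and Lions \cite{IL}, whose probabilistic counterpart is the reflection coupling of \cite{LR,Cr}. For scalar equations with Neumann conditions, that technique is developed in \cite{BDL}. Our contribution is to apply it to $\sum_i|v_i(x)-v_i(y)|$. This one quantity controls every component and every weighted sum, and the competition terms enter with a favorable sign. They can therefore be discarded, and $\beta$ and $N$ disappear with them.

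\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec bounds} derives Theorem \ref{thm main} from Theorem \ref{thm lip}. Section \ref{sec lip} proves Theorem \ref{thm lip}, using calculus alone.

The only result we quote from elliptic theory is the linear Schauder estimate \cite[Theorems 6.30 and 6.31]{GT}: if $\alpha\in(0,1)$, $h\in C^{0,\alpha}(\overline\Omega)$, and $z$ is the classical solution of $-\Delta z+z=h$ in $\Omega$ with $\partial_\nu z=0$ on $\partial\Omega$, then $z\in C^{2,\alpha}(\overline\Omega)$ and
\begin{equation}\label{eqn schauder}
\|z\|_{C^{2,\alpha}(\overline\Omega)}\le C(\alpha,\Omega)\,\|h\|_{C^{0,\alpha}(\overline\Omega)}.
\end{equation}
In particular the solutions of \eqref{eqn model} belong to $C^2(\overline\Omega)$, so we may integrate by parts.

\section{Bounds for the predator-prey system - Proof of Theorem \ref{thm main}}\label{sec bounds}

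In this section we take Theorem \ref{thm lip} for granted. We fix a non-negative solution of \eqref{eqn model} and write $S:=\sum_iw_i$ and $m:=\max_{\overline\Omega}S$.

\begin{proof}[Proof of Theorem \ref{thm main} - $L^\infty$ bound for $u$]
Testing the equation for $u$ with $z:=(u-\lambda/\mu)^+$ gives
\[
0\le D\int_\Omega|\nabla z|^2\le\int_\Omega(\lambda-\mu u)uz=-\mu\int_\Omega uz^2\le-\lambda\int_\Omega z^2.
\]
Hence $z\equiv0$, that is, $u\le\lambda/\mu\le\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} - Lipschitz and H\"older bounds for the $w_i$]
The functions $v_i:=d_iw_i$ solve \eqref{eqn general} with
\[
b_{ij}=\frac{\beta a_{ij}}{d_id_j}=b_{ji}\ge0,\qquad f_i=(-\omega_i+k_iu)w_i.
\]
Both $\omega_i$ and $k_iu$ lie in $[0,\delta^{-3}]$, so $|f_i|\le\delta^{-3}w_i$ and $M\le2\delta^{-3}m$. Since $d_i\ge\delta$, Theorem \ref{thm lip} gives \eqref{eqn lip} with $L:=2\delta^{-4}K$. Consequently, whenever $|c_i|\le1/\delta$ for all $i$,
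\[
\Big\|\sum_ic_iw_i\Big\|_{C^{0,\alpha}(\overline\Omega)}\le\frac{1+L(\diam\Omega)^{1-\alpha}}{\delta}\,m.
\]
This covers both terms on the left of \eqref{eqn holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} - $L^\infty$ bound for $S$]
We add the $N+1$ equations, as in \cite{BZ}, so that the predation terms $k_iuw_i$ cancel. Integrating over $\Omega$ and dropping the competition terms, we get
\[
\delta\int_\Omega S\le\sum_i\omega_i\int_\Omega w_i\le\int_\Omega(\lambda-\mu u)u\le\frac{\lambda^2}{4\mu}|\Omega|\le\frac{|\Omega|}{4\delta^3}.
\]
If $S(x_0)=m$, then \eqref{eqn lip} shows that $S\ge m/2$ in $\Omega\cap B_{1/(2L)}(x_0)$. The measure of this set is a positive continuous function of $x_0\in\overline\Omega$, so it is at least some $\theta=\theta(\delta,\Omega)>0$. Therefore $m\le|\Omega|/(2\theta\delta^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} - $C^{2,\alpha}$ bound for $u$]
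We have $-\Delta u=F:=D^{-1}(\lambda-\mu u-\sum_ik_iw_i)u$. By the previous steps and $D\ge\delta$, both $u$ and $F$ are bounded in terms of $\delta$ and $\Omega$. So is the Lipschitz constant of $u$, by Theorem \ref{thm lip} with $N=1$. Together with \eqref{eqn holder} for $\pi_i=k_i$, this bounds $\|F+u\|_{C^{0,\alpha}(\overline\Omega)}$ in terms of $\alpha$, $\delta$ and $\Omega$. We conclude by \eqref{eqn schauder} with $h=F+u$.
\end{proof}

\section{The two-point maximum principle - Proof of Theorem \ref{thm lip}}\label{sec lip}

The competition terms enter only through the following inequality, which is also the only place where symmetry is used.

\begin{lemma}\label{lem sign}
Let $b_{ij}=b_{ji}\ge0$ and $p,q\in[0,\infty)^N$. Choose $\sigma_i\in\{-1,1\}$ with $\sigma_i(p_i-q_i)=|p_i-q_i|$. Then
\[
\sum_i\sigma_i\sum_{j\ne i}b_{ij}(p_ip_j-q_iq_j)\ge0.
\]
\end{lemma}

\begin{proof}
By symmetry the sum equals $\sum_{i<j}b_{ij}(\sigma_i+\sigma_j)(p_ip_j-q_iq_j)$. The terms with $\sigma_i\ne\sigma_j$ vanish. If $\sigma_i=\sigma_j=1$ then $p_ip_j\ge q_iq_j$, and if $\sigma_i=\sigma_j=-1$ then $p_ip_j\le q_iq_j$. So every term is non-negative.
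\end{proof}

Next we build a barrier that depends only on $\Omega$. Being bounded and smooth, $\Omega$ has an exterior tangent ball of a fixed radius $R$ at each boundary point. Expanding $|y-x-R\nu(x)|^2\ge R^2$ gives, with $\kappa:=1/(2R)$,
\begin{equation}\label{eqn ball}
(x-y)\cdot\nu(x)\ge-\kappa|x-y|^2\qquad\text{for all $x\in\partial\Omega$, $y\in\overline\Omega$}.
\end{equation}
Take $\rho\in C^2(\overline\Omega)$ with $\rho=0$ and $\partial_\nu\rho=1$ on $\partial\Omega$, and let $\phi:=2+\sin(7\kappa\rho)$. Then
\begin{equation}\label{eqn phi}
1\le\phi\le3\quad\text{in $\overline\Omega$},\qquad\partial_\nu\phi=7\kappa\quad\text{on $\partial\Omega$}.
\end{equation}
This weight compensates for the possible non-convexity of $\Omega$. Fix $A=A(\Omega)>0$ so large that
\begin{equation}\label{eqn A}
-4A^2+8A\|\nabla\phi\|_{L^\infty}+2\|\Delta\phi\|_{L^\infty}\le-2,
\end{equation}
and define
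\[
g(r):=1-e^{-Ar},\qquad\Theta(x,y):=g(|x-y|)\big(\phi(x)+\phi(y)\big).
\]
Since $g$ is concave and $g(0)=0$, we have $0\le rg'(r)\le g(r)\le Ar$ for $r\ge0$. In particular $\Theta(x,y)\le6A|x-y|$.

\begin{proof}[Proof of Theorem \ref{thm lip}]
We may suppose $M>0$. We prove that
\begin{equation}\label{eqn claim}
\sum_i|v_i(x)-v_i(y)|-2M\Theta(x,y)\le0\qquad\text{on $\overline\Omega\times\overline\Omega$},
\end{equation}
which gives the theorem with $K=12A$. Suppose instead that the left-hand side has a positive maximum, attained at $(\bar x,\bar y)$. Then $r:=|\bar x-\bar y|>0$. The sum in \eqref{eqn claim} is at most $2M$, so $2g(r)\le\Theta(\bar x,\bar y)<1$, and therefore
\begin{equation}\label{eqn concave}
g''(r)=-A^2\big(1-g(r)\big)\le-A^2/2.
\end{equation}
Choose $\sigma_i\in\{-1,1\}$ with $\sigma_i(v_i(\bar x)-v_i(\bar y))=|v_i(\bar x)-v_i(\bar y)|$, and set
\[
V:=\sum_i\sigma_iv_i,\qquad\Psi(x,y):=V(x)-V(y)-2M\Theta(x,y).
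\]
The function $\Psi$ lies below the left-hand side of \eqref{eqn claim} and agrees with it at $(\bar x,\bar y)$. Hence $\Psi$ also attains its maximum over $\overline\Omega\times\overline\Omega$ at $(\bar x,\bar y)$.

\smallskip
\noindent\textbf{Case 1)} \emph{One of the two points lies on $\partial\Omega$.} Suppose that $\bar x\in\partial\Omega$, and let $\nu=\nu(\bar x)$. By \eqref{eqn ball} and \eqref{eqn phi},
\[
\nu\cdot\nabla_x\Theta(\bar x,\bar y)
=g'(r)\frac{(\bar x-\bar y)\cdot\nu}{r}\big(\phi(\bar x)+\phi(\bar y)\big)+7\kappa g(r)
\ge-6\kappa rg'(r)+7\kappa g(r)>0.
\]
As $\partial_\nu V=0$, we obtain $\nu\cdot\nabla_x\Psi(\bar x,\bar y)<0$. Moving $\bar x$ into $\Omega$ in the direction $-\nu$ then increases $\Psi$, a contradiction. Since $\Theta$ is symmetric, the same computation excludes $\bar y\in\partial\Omega$.

\smallskip
\noindent\textbf{Case 2)} \emph{Both points lie in $\Omega$.} By \eqref{eqn general},
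\[
\Delta V=\sum_i\sigma_i\sum_{j\ne i}b_{ij}v_iv_j-\sum_i\sigma_if_i.
\]
Lemma \ref{lem sign}, with $p_i=v_i(\bar x)$ and $q_i=v_i(\bar y)$, thus gives
\begin{equation}\label{eqn lower}
\Delta V(\bar x)-\Delta V(\bar y)\ge-\sum_i|f_i(\bar x)|-\sum_i|f_i(\bar y)|\ge-2M.
\end{equation}
Complete $e_1:=(\bar x-\bar y)/r$ to an orthonormal basis $e_1,\dots,e_n$ of $\R^n$, and consider the lines
\[
\gamma_1(t):=(\bar x+te_1,\,\bar y-te_1),\qquad\gamma_\ell(t):=(\bar x+te_\ell,\,\bar y+te_\ell)\quad\text{for $2\le\ell\le n$}.
\]
For $G$ of class $C^2$ near $(\bar x,\bar y)$, write $\mathcal LG:=\sum_{\ell=1}^n(G\circ\gamma_\ell)''(0)$. If $G(x,y)=P(x)+Q(y)$, then $\mathcal LG=\Delta P(\bar x)+\Delta Q(\bar y)$. For small $t$, the distance $|x-y|$ equals $r+2t$ along $\gamma_1$, and it equals $r$ along the other lines. The product rule therefore gives
\[
\mathcal L\Theta=4g''(r)\big(\phi(\bar x)+\phi(\bar y)\big)
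+4g'(r)\big(\nabla\phi(\bar x)-\nabla\phi(\bar y)\big)\cdot e_1
+g(r)\big(\Delta\phi(\bar x)+\Delta\phi(\bar y)\big).
\]
The first term is at most $-4A^2$, by \eqref{eqn concave} and $\phi\ge1$. Since $0\le g'\le A$ and $0\le g\le1$, the choice \eqref{eqn A} yields $\mathcal L\Theta\le-2$. Finally, $\mathcal L\Psi\le0$ because $(\bar x,\bar y)$ is an interior maximum point of $\Psi$. Combining these facts with \eqref{eqn lower}, we find
\[
0\ge\mathcal L\Psi=\Delta V(\bar x)-\Delta V(\bar y)-2M\,\mathcal L\Theta\ge-2M+4M>0.
\]
This contradiction proves \eqref{eqn claim}.
\end{proof}

\end{document}
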